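\documentclass[11pt,a4paper]{amsart}
\usepackage[text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Final Polynomials and Their Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A final polynomial is an element of the Pl\"ucker ideal which certifies that a matroid, an
  oriented matroid or a sphere is not realizable.  We show that for matroids of rank three on $n$
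  elements the degree needed in the worst case is $2^{\Theta(n)}$, and that tropical bases of the
  Pl\"ucker ideal behave in the same way.  For uniform oriented matroids and for simplicial spheres
  we study the certificates with positive coefficients, which are the ones found by linear
  programming.  Their least degree can be doubly exponential, and in rank three it is never larger
  than that.
\end{abstract}

\maketitle

\section{Introduction}

The maximal minors, or \emph{brackets}, of a $k{\times}n$-matrix satisfy the relations in the
Pl\"ucker ideal $I_{k,n}$.  A matroid prescribes which brackets vanish, and an oriented matroid also
prescribes the signs of the others.  If no matrix complies, then some element of $I_{k,n}$ visibly
contradicts these prescriptions.  Such \emph{final polynomials} were introduced by Bokowski, Richter
and Sturmfels~\cite{BRS,BS}.  Searching for one of a given degree is a linear or semidefinite
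problem, so it matters how large that degree has to be.

The effective Nullstellensatz gives an exponential upper bound for matroids; see
Jelonek~\cite{Jelonek}.  For general polynomial systems, repeated squaring yields exponential lower
bounds, over $\CC$ by an example of Masser and Philippon (see~\cite{Brownawell}) and over $\RR$ by
work of Grigoriev and Vorobjov~\cite{GV}.  These bounds do not carry over to matroids by
universality~\cite{Mnev,Shor} alone, since a final polynomial may use the non-vanishing of every
basis bracket.  We are not aware of an earlier superpolynomial lower bound for the degree of final
polynomials.

A closely related problem concerns the tropical Grassmannian of Speyer and Sturmfels~\cite{SS}.  A
\emph{tropical basis} of $I_{k,n}$ is a finite generating set whose tropical hypersurfaces intersect
in the tropical variety of $I_{k,n}$.  Quadrics suffice for $k=2$, but not for $(k,n)=(3,7)$.
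Joswig and Schr\"oter~\cite{JS} proved a doubly exponential upper bound for the degree.
Proposition~\ref{prop:upper} and Theorem~\ref{thm:exp} determine the growth in both problems:

\begin{theorem*}
  The least $D$ such that every rank-$3$ matroid on $n$ elements which is not realizable over $\CC$
  has a final polynomial of degree at most $D$ is $2^{\Theta(n)}$.  The least degree of a tropical
  basis of $I_{3,n}$ is $2^{\Theta(n)}$, too.  The lower bound $2^{\Omega(n)}$ also holds for final
  polynomials of oriented matroids, with arbitrary sums of squares allowed.
\end{theorem*}

In computations with uniform oriented matroids and simplicial spheres one usually omits the sums of
squares and asks for a polynomial all of whose terms are positive.  The biquadratic final
polynomials of Bokowski and Richter~\cite{BR} and the Pl\"ucker trees of Pfeifle~\cite{Pfeifle} are
of this kind.  Gouveia, Macchia and Wiebe~\cite{GMW} search for such \emph{positive} certificates
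by linear programming.  Einsiedler and Tuncel~\cite{ET} characterized the ideals which contain a
positive polynomial.  Theorems~\ref{thm:double} and~\ref{thm:posupper} and
Corollary~\ref{cor:spheres} tell how far the search may have to go:

\begin{theorem*}
  For all large $n$ there is a uniform oriented matroid of rank $3$ on $n$ elements which has a
  positive final polynomial, but only of degree $2^{2^{\Omega(n)}}$.  The same holds for a
  simplicial $(n{-}5)$-sphere with $n$ vertices.  If a uniform oriented matroid of rank $3$ has any
  positive final polynomial, then it has one of degree $2^{2^{O(n^4)}}$.
\end{theorem*}

Both lower bounds come from matrices which almost are realizations.  In the first case the entries
are polynomials in $t$, and the error is a high power of $t$.  In the second case the entries are
complex numbers, and the brackets are very close to the real axis.  The closest earlier construction
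is that of Goodman, Pollack and Sturmfels~\cite{GPS}, who combined repeated squaring with a
perturbation into general position to force large coordinates in realizable configurations.

\section{Final Polynomials and Initial Ideals}

Let $I=I_{3,n}$.  This is a prime ideal in the polynomial ring over $\CC$ in the $\nu=\binom n3$
brackets $[B]=[abc]$.  Its degree $\delta$ is the number of standard Young tableaux of shape
$3\times(n-3)$, and so $\delta\le 27^{\,n-3}$.

A \emph{final polynomial} for a rank-$3$ matroid is an element $\mu+\zeta$ of $I$, where $\mu$ is a
monomial in the brackets of bases and $\zeta$ lies in the ideal generated by the brackets of
non-bases.  An oriented matroid of rank $3$ is given by a \emph{chirotope} $\chi$.  This is a
non-zero alternating sign map on triples such that, in each quadratic Grassmann--Pl\"ucker relation,
the terms either all get the sign zero or get both non-zero signs; see~\cite[\S3.5]{OM}.  The
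\emph{signed brackets} are the expressions $\chi(B)[B]$ for the bases $B$.  A final polynomial for
$\chi$ is a real polynomial in $I$ of the form
\begin{equation}\label{eq:final}
  f \ = \ \mu+\sum_j \mu_j q_j^2+\zeta \, ,
\end{equation}
where $\mu$ and the $\mu_j$ are monomials in the signed brackets, the $q_j$ are arbitrary, and
$\zeta$ is as before.  Final polynomials exist if and only if there is no realization over $\CC$ or
over $\RR$, respectively~\cite[Ch.~4]{BS}.

In both cases $\deg f\ge\deg\mu$.  For matroids this is obvious.  In~\eqref{eq:final}, setting the
non-bases to zero leaves a polynomial which is at least $\mu$ on the positive orthant.  If $\chi$ is
uniform, that is, nowhere zero, then a \emph{positive final polynomial} is a non-zero element of $I$
with non-negative coefficients in the signed brackets.

For $w\in\RR^\nu$ let $\ini_w f$ be the sum of the terms of $f$ of least $w$-weight.  The tropical
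Grassmannian consists of those $w$ for which $\ini_w I$ contains no monomial; see~\cite{MS}.  A
\emph{circuit} of the graded piece $I_e$ is a non-zero element of minimal support.  Up to scaling
there are finitely many.  If the monomials are ordered by weight, the reduced echelon basis of $I_e$
consists of circuits, and their initial forms are the reduced echelon basis of $(\ini_w I)_e$.
Hence the initial forms of the circuits span $(\ini_w I)_e$, and each monomial in that space is one
of them.

The next lemma is a form of the effective Nullstellensatz for initial ideals.

\begin{lemma}\label{lem:norm}
  If a form $h$ vanishes on the zero set of $\ini_w I$, then $h^\delta\in\ini_w I$.
\end{lemma}

\begin{proof}
  We may assume that $w$ is integral.  Let $O=\CC[t]_{(t)}$.  Extend the scalars of the coordinate
  ring of $I$ to $\CC(t)$, and let $S$ be the $O$-subalgebra generated by the elements
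  $t^{-w_B}[B]$.  This is the usual Gr\"obner degeneration: $S$ is a graded domain whose graded
  pieces are free $O$-modules of finite rank, and $S/tS$ is the coordinate ring of $\ini_w I$.

  Choose a linear system of parameters $\ell_0,\dots,\ell_d$ for $S/tS$.  By Nakayama's lemma $S$ is
  finite over $R=O[\ell_0,\dots,\ell_d]$.  Comparing Hilbert functions shows that $R$ is a
  polynomial ring over $O$ and that $S$ has rank $\delta$ over $R$.  Read as an element of $S$, the
  form $h$ lies in the radical of $tS$, and so it is integral over the prime ideal $tR$.  As $R$ is
  normal, all non-leading coefficients of the minimal polynomial of $h$ lie in $tR$
  \cite[5.14 and 5.15]{AM}.  That polynomial has degree at most $\delta$.  Thus $h^\delta\in tS$.
\end{proof}

For a matroid $M$ let $w_M$ be the vector which is $0$ on the bases and $1$ on the non-bases.

\begin{proposition}\label{prop:upper}
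  If $M$ is not realizable over $\CC$, then $w_M$ lies outside the tropical Grassmannian, and $M$
  has a final polynomial of degree at most $\nu\delta$.  Moreover, $I$ has a tropical basis of
  degree at most $\nu\delta$.
\end{proposition}

\begin{proof}
  Let $w=w_M$, and let $\mu$ be the product of all basis brackets.  Setting the non-bases to zero in
  an element of $I$ leaves either zero or its initial form.  So any zero of $\ini_w I$ with
  $\mu\ne0$ becomes a realization of $M$ once its non-basis coordinates are set to zero.  Hence there
  is no such zero, and $\mu^\delta\in\ini_w I$ by Lemma~\ref{lem:norm}.  A circuit with initial form
  $\mu^\delta$ is a final polynomial.

  Now let $w$ be any vector outside the tropical Grassmannian.  Then the product of all $\nu$
  brackets vanishes on the zero set of $\ini_w I$, and so its $\delta$-th power is the initial form
  of a circuit.  Therefore the circuits of $I_{\nu\delta}$ and the Pl\"ucker quadrics form a tropical
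  basis.
\end{proof}

\section{Arithmetic With Small Quadrangles}

We need a version of von Staudt's constructions in which every bracket is under control.  A
\emph{program} over a field containing $\RR$ is a list of pairwise distinct \emph{values}.  It starts
with $0$, $1$ and an \emph{input} $x$.  Each further value is the \emph{result} of a \emph{step}
$a+b-c$ or $ab$, whose \emph{operands} $a,b,c$ are earlier values.  We assume that $x$ is an operand
of some step.  Since results are new, we have $c\ne a,b$ in the first kind of step and
$a,b\ne0,1$ in the second.  Running the same steps on an indeterminate input assigns a polynomial
$P_s\in\ZZ[X]$ to each value $s$.

Each step has a quadrangle $ABCD$ in the affine plane.  The table lists its vertices and the slopes
of its six sides.
\[
\begin{array}{c|cccc|cccccc}
  \toprule
  \text{step} & A & B & C & D & AB & AC & BC & AD & BD & CD\\
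  \midrule
  a+b-c & (0,0) & (1,c) & (1,a) & (0,c-b) & c & a & \infty & \infty & b & a+b-c\\
  ab & (0,0) & (a,a) & (1,a) & (0,a-ab) & 1 & a & 0 & \infty & b & ab\\
  \bottomrule
\end{array}
\]
Sides with a common vertex have distinct slopes.  A side of slope $s$ is a multiple of $(1,s)$, or of
$(0,1)$ if $s=\infty$.  Up to sign, the factor is one of $1$, $a-c$, $c-b$, $a$, $1-a$ and $a(1-b)$.
So it is a product of at most two non-zero differences among $0$, $1$ and the operands.

The \emph{configuration} of the program consists of the following vectors.  There is the
\emph{direction} $(0,1,0)$, labeled $\infty$, and for each value $s$ the direction $(1,s,0)$, labeled
$s$.  For the $j$-th step there are the four \emph{vertices}
\[
  (g_j+\rho Q,\,1) \, , \qquad Q\in\{A,B,C,D\} \, , \qquad \text{where } g_j=(j,\Lambda j^2) \, .
\]
Here $\rho$ is a parameter, and $\Lambda$ is a positive integer such that none of the slopes
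$\sigma_{ij}=\Lambda(i+j)$ of the lines $g_ig_j$ is a value.  A program with $l$ steps gives $4+5l$
vectors.  A triple is \emph{collinear} if it consists of three directions, or of two vertices of one
quadrangle and the direction of the side between them.

\begin{lemma}\label{lem:leading}
  The brackets of collinear triples vanish.  Every other bracket is a non-zero polynomial in $\rho$.
  Its lowest coefficient is a non-zero integer times a product of at most five factors $s-s'$ or
  $s-\sigma_{ij}$, where $s\ne s'$ are values.
\end{lemma}

\begin{proof}
  The first claim is clear.  Write $v,v'$ for directions, viewed in the plane, and $e,e'$ for side
  vectors of a quadrangle.  Up to sign, the lowest terms are as follows.
  \[
  \begin{array}{lll}
    \text{(a)} & \text{two directions, one vertex} & \det(v,v')\\
    \text{(b)} & \text{one direction, two vertices of one quadrangle} & \rho\det(v,e)\\
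    \text{(c)} & \text{one direction, vertices of two quadrangles} & \det(v,g_i-g_j)\\
    \text{(d)} & \text{three vertices of one quadrangle} & \rho^2\det(e,e')\\
    \text{(e)} & \text{three vertices of two quadrangles} & \rho\det(e,g_i-g_j)\\
    \text{(f)} & \text{vertices of three quadrangles} & \det(g_i-g_j,g_i-g_k)
  \end{array}
  \]
  We have $g_i-g_j=(i-j)(1,\sigma_{ij})$.  The two vectors in each determinant have distinct slopes.
  Their difference accounts for at most one factor, and each side vector for at most two more.
\end{proof}

In the cases (a) and (b) the bracket equals its lowest term.

The \emph{local set} of a step consists of its four vertices and of the directions $\infty$, $0$,
$1$, the operands and the result.  A triple is \emph{local} if it lies in a local set.  There are
$O(l)$ local triples.

\begin{lemma}\label{lem:sound}
  Assign vectors in $K^3$, for any field $K$, to the elements of the configuration such that a local
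  triple has bracket zero if and only if it is collinear.  Then there are coordinates and an element
  $\xi\in K$ such that $\infty$ is a multiple of $(0,1,0)$ and each direction $s$ is a multiple of
  $(1,P_s(\xi),0)$.  For any vertex $o$ and any values $s,s'$ we have
  \begin{equation}\label{eq:cross}
    P_s(\xi)-P_{s'}(\xi) \ = \
    \frac{[s'\,s\,o]\,[0\,\infty\,o]\,[1\,\infty\,o]}{[s\,\infty\,o]\,[s'\,\infty\,o]\,[0\,1\,o]} \, .
  \end{equation}
\end{lemma}

\begin{proof}
  Distinct elements of a local set get non-parallel vectors.  The directions lie in the plane spanned
  by $\infty$ and $0$, and the vertices do not.  Choose coordinates in which $\infty$, $0$ and $1$
  are multiples of $(0,1,0)$, $(1,0,0)$ and $(1,1,0)$.  Then each direction $s$ has a slope
  $\xi_s\in K$, and the vertices become affine points.  In a quadrangle, the point $C$ is determined
  by $A$, $B$ and the distinct slopes of $AC$ and $BC$, and similarly for $D$.  So up to translation
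  and dilation the quadrangle is the one in the table, formed with $\xi_a,\xi_b,\xi_c$.  The slope of
  $CD$ is therefore $\xi_a+\xi_b-\xi_c$ or $\xi_a\xi_b$.  By induction, $\xi_s=P_s(\xi_x)$.

  The right hand side of~\eqref{eq:cross} does not depend on the coordinates or on the scaling of the
  vectors.  For normalized vectors its first bracket is $\xi_s-\xi_{s'}$, and the other five equal~$1$.
\end{proof}

\section{Exponential Degrees}

The \emph{order} of a polynomial in $t$ is its order of vanishing at $t=0$.  Computing $t^{2^m}$ by
plain repeated squaring would create brackets of all the orders $1,2,4,\dots,2^m$.  We need a gap
between small and large orders.  To get it, we add constants to the intermediate powers and take
care that these constants themselves are never computed.

\begin{proposition}\label{prop:gap}
  Let $m\ge4$, $N=2^m$ and $n\ge45m+14$.  There is a $3{\times}n$-matrix over $\RR[t]$ with the
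  following properties.
  \begin{enumerate}
  \item Each bracket has order at most $5$ or is divisible by $t^N$.
  \item Let $\chi(B)$ be the sign of $[B]$ for small $t>0$ in the first case, and zero in the second.
    Then $\chi$ is a chirotope, and in its matroid $M$ every triple has rank at least~$2$.
  \item The matroid $M$ is not realizable over any field.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put
  \[
    a_j \ = \ 4j+3 \qquad\text{and}\qquad c_j \ = \ a_j^2+a_{j+1} \ = \ (4j+2)(4j+4)+(4j+8) \, .
  \]
  We describe a program over $\RR(t)$ with input $y_0=3+t$.  It first computes $2,4,\dots,8m$, and
  then $(4j+2)(4j+4)$ and $c_j$ for $0\le j<m$, skipping numbers which are already present.  All
  these are even.  Next it computes $a_0$ and $a_m$ by adding $1$ to an even number.  Finally, for
  $0\le j<m$, it computes
  \[
    z_j=y_j-2a_j \, , \qquad u_j=y_jz_j \, , \qquad y_{j+1}=u_j+c_j \, .
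  \]
  There are at most $9m+2$ steps, and hence at most $45m+14$ vectors.  From
  $y_{j+1}-a_{j+1}=(y_j-a_j)^2$ we get $y_j=a_j+t^{2^j}$ and $P_{y_m}=a_m+(X-3)^N$.

  At $t=0$ the values $y_j$, $z_j$ and $u_j$ become $a_j$, $-a_j$ and $-a_j^2$.  These odd numbers are
  pairwise distinct, because $a_j\equiv3$ and $a_j^2\equiv1$ modulo $4$.  So all differences of
  distinct values have order $0$, except for
  \[
    y_0-a_0=t \qquad\text{and}\qquad y_m-a_m=t^N \, .
  \]
  For large $\Lambda$ all the factors $s-\sigma_{ij}$ have order $0$, too.

  Neither $a_m$ nor $y_m$ is an operand.  Therefore the factor $y_m-a_m$ occurs only in the cases (a)
  and (b) of Lemma~\ref{lem:leading}, with $a_m$ and $y_m$ as the two slopes.  These
  \emph{exceptional} brackets are divisible by $t^N$, and none of them is local.  For every other
  non-collinear triple the lowest coefficient with respect to $\rho$ has order at most $5$.  Hence so
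  has the bracket, for all but finitely many real $\rho$.  Fix such a $\rho$.  This proves~(1).

  In a Grassmann--Pl\"ucker relation each term with non-zero sign has order at most $10$, and the
  other terms are divisible by $t^N$.  As $N>10$, the terms of least order must cancel among the
  former, if there are any.  So both signs occur, and $\chi$ is a chirotope.  Every pair other than
  $\{a_m,y_m\}$ forms a basis with a vertex of a further quadrangle.  This proves~(2).

  Lemma~\ref{lem:sound} applies to any realization of $M$.  For a vertex $o$ the triple
  $\{a_m,y_m,o\}$ is a non-basis, so~\eqref{eq:cross} gives $(\xi-3)^N=0$.  But $\{a_0,y_0,o\}$ is a
  basis, so $\xi\ne3$.  This proves~(3).  To get exactly $n$ columns we append generic vectors from
  $\RR^3$, which preserves all three properties.
\end{proof}

\begin{theorem}\label{thm:exp}
  Let $m\ge4$ and $n\ge45m+14$.  Every final polynomial for the matroid $M$ or for the oriented
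  matroid $\chi$ of Proposition~\ref{prop:gap} has degree at least $2^m/5$.  Every tropical basis of
  $I_{3,n}$ contains a polynomial of degree at least $2^m/5$.
\end{theorem}

\begin{proof}
  Evaluate a final polynomial $f$ at the matrix.  The result is zero, $\zeta$ becomes divisible by
  $t^N$, and $\mu$ has order at most $5\deg\mu\le5\deg f$.  For $M$ we have $\mu=-\zeta$.  For $\chi$
  the middle sum in~\eqref{eq:final} is non-negative for small $t>0$, whence $0<\mu\le|\zeta|$.  In
  both cases $\mu$ has order at least $N$, and thus $5\deg f\ge N$.

  For the last claim we obtain a point of the tropical Grassmannian from a generic lift, as
  in~\cite[Sec.~2]{HJS}.  Replace each column $v_e$ by $v_e+t^Nr_e$ with generic $r_e\in\CC^3$.  The
  bases keep their orders, and the non-bases remain divisible by $t^N$.  Each non-basis $\{a,b,c\}$
  contains a pair, say $\{a,b\}$, which extends to a basis.  So some coordinate of $v_a\times v_b$ has
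  order at most $5$.  The part of the new bracket which involves $r_c$, but not $r_a$ or $r_b$, is
  $t^N\det(v_a,v_b,r_c)$.  By genericity the new bracket has order at most $N+5$.  Altogether, the
  vector $w$ of orders satisfies
  \[
    w-Nw_M\ \in\ [0,5]^\nu \, .
  \]
  By Proposition~\ref{prop:upper} a tropical basis contains some $f$ with a unique term of least
  $w_M$-weight.  The $w_M$-weights are integers.  If $5\deg f<N$, that term also is the unique one of
  least $w$-weight.  Then $f$ does not vanish at the lifted matrix, contradicting $f\in I$.
\end{proof}

\begin{remark}
  Adding $k-3$ coloops shows that the lower bound for final polynomials holds in rank $k$ whenever
  $n-k\ge45m+11$.  The proof of Proposition~\ref{prop:upper} works in any rank, with $\nu=\binom nk$
  and $\delta\le k^{k(n-k)}$.  So the worst-case degree for matroids is $2^{\Theta(n)}$ in each fixed
  rank $k\ge3$.
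\end{remark}

\section{Almost Real Configurations}

Let $0<\theta\le\pi/4$.  A spanning configuration of vectors in $\CC^3$ is \emph{$\theta$-real} if
each bracket is zero or makes an angle less than $\theta$ with the real axis.  Let $\chi(B)$ be the
sign of the real part of $[B]$.  The real part of a product $[B][B']$ then has the sign
$\chi(B)\chi(B')$, and it follows that $\chi$ is a chirotope.  The following observation is classical
for polynomials in one variable; see~\cite{KK} and the references there.

\begin{lemma}\label{lem:angle}
  If a $\theta$-real configuration has a uniform chirotope $\chi$, then every positive final
  polynomial for $\chi$ has degree greater than $\pi/(2\theta)$.
\end{lemma}

\begin{proof}
  Otherwise, each of its terms has positive real part at the configuration.
\end{proof}

We also have to show that a positive final polynomial exists, and for this non-realizability is not
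enough.  A \emph{cone} in a field $K\supseteq\RR$ is a subset $\Omega\subseteq K\setminus\{0\}$ which
contains the positive reals and is closed under sums, products and quotients.  It need not contain the
squares.  A set $T$ of triples \emph{refutes} $\chi$ if there are no field $K$, cone $\Omega$ and
vectors in $K^3$ with
\begin{equation}\label{eq:cone}
  [B]\ \in\ \chi(B)\cdot\Omega \qquad\text{for all } B\in T \, .
\end{equation}

\begin{lemma}\label{lem:cone}
  If $T$ refutes a uniform chirotope $\chi$, then $\chi$ has a positive final polynomial which only
  involves brackets from $T$.
\end{lemma}

\begin{proof}
  Take a matrix of indeterminates, and let $K$ be the field they generate over $\RR$.  Evaluate all
  non-zero polynomials with non-negative coefficients in the signed brackets from $T$ at this matrix.
  If none of them vanishes, their quotients form a cone which satisfies~\eqref{eq:cone}.
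\end{proof}

A configuration is \emph{constructible} if its vectors are pairwise linearly independent and can be
ordered such that each lies on at most two projective lines spanned by earlier ones.

\begin{proposition}\label{prop:almost}
  Let $m\ge2$ and $h=2^{2^m}$.  There is a constructible $(8/h)$-real configuration of $5m+39$
  vectors whose chirotope is refuted by $O(m)$ triples.
\end{proposition}

\begin{proof}
  Consider the program over $\CC$ with input $x=2h+\sqrt{-2}$ whose $m+7$ steps compute
  \[
    2,\ 4,\ 16,\ \dots,\ h,\quad 4h,\quad 4h^2,\quad 4h^2+1,\quad c=-4h^2-1,\quad z=x-4h,\quad u=xz \, .
  \]
  Here $u=-4h^2-2$, so $x$ and $z$ are the only values which are not real.  Let $\Lambda=4h^2$.  Each
  factor in Lemma~\ref{lem:leading} is either real, or it has imaginary part $\pm\sqrt2$ and a real
  part of absolute value at least $h$.  So the lowest coefficients make angles of at most
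  $5\sqrt2/h<8/h$ with the real axis.  For small $\rho>0$ the configuration is $(8/h)$-real, and only
  the collinear triples have bracket zero.  It is constructible: start with $\infty,0,1,x$, and list
  $A,B,C,D$ and the result for each step in turn.

  Fix a vertex $o$.  Let $T$ consist of the local triples and of the triples in
  $\{\infty,0,1,x,u,c,o\}$, and suppose that~\eqref{eq:cone} holds.  Lemma~\ref{lem:sound} applies.
  Both $x-0$ and $c-u$ have positive real part, so for these two pairs all six brackets
  in~\eqref{eq:cross} have the sign $+$.  Therefore
  \[
    \xi\in\Omega \qquad\text{and}\qquad
    P_c(\xi)-P_u(\xi) \ = \ -\bigl((\xi-2h)^2+1\bigr)\ \in\ \Omega \, .
  \]
  By the theorem of Poincar\'e and P\'olya~\cite{Polya}, the polynomial
  $(1+X)^r\bigl((X-2h)^2+1\bigr)$ has positive coefficients for large $r$.  So its value at $\xi$ and
  the negative of that value both lie in $\Omega$.  Then $0\in\Omega$, a contradiction.
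\end{proof}

We remove the collinearities by lexicographic extensions~\cite[\S7.2]{OM}.  Consider a $\theta$-real
configuration with pairwise independent vectors and a basis $v_a,v_b,v_c$, and add the vector
\begin{equation}\label{eq:lex}
  v \ = \ \pm v_a\pm\eta v_b\pm\eta^2v_c \, .
\end{equation}
Each new bracket is a non-zero polynomial in $\eta$ whose coefficients are old brackets, up to sign.
For small $\eta>0$ the configuration stays $\theta$-real, no new bracket vanishes, and each new sign is
that of the lowest non-zero coefficient.

The next step is the perturbation technique used in~\cite{Mnev,Shor,GPS}.  We check that it works with
cones in place of orderings.

\begin{proposition}\label{prop:uniform}
  Suppose that $T$ refutes the chirotope of a constructible $\theta$-real configuration of $n$
  vectors.  Then there is a $\theta$-real configuration of at most $4n$ vectors whose chirotope is
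  uniform and refuted by at most $64|T|+128n$ triples.
\end{proposition}

\begin{proof}
  At first all elements are \emph{old}.  We remove the old elements in reverse order and create
  \emph{new} ones, which lie in no triple of sign zero.  Let $p$ be the last old element, $\chi$ the
  current chirotope and $T$ the current refuting set.  If $p$ lies in no triple of sign zero, we just
  declare it new.

  Otherwise $p$ lies on a line spanned by earlier elements $a,b$, and possibly on a second such line,
  spanned by $c,d$.  If there is no second line, let $c$ be any element off the first.  Then
  $\{p,a,c\}$ is a basis.  Add the four vectors
  \[
    p_{\sigma\tau} \ = \ v_p+\sigma\eta v_a+\tau\eta^2v_c \, , \qquad \sigma,\tau\in\{+,-\} \, ,
  \]
  one after the other, each with its own small $\eta$ as in~\eqref{eq:lex}, and then delete $p$.  The
  resulting chirotope $\chi'$ satisfies $\chi'(e\,e'p_{\sigma\tau})=\chi(e\,e'p)$ whenever the latter
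  is non-zero.  Further,
  \begin{equation}\label{eq:four}
    \chi'(a\,b\,p_{\sigma\tau})=\tau\,\chi(a\,b\,c) \qquad\text{and}\qquad
    \chi'(c\,d\,p_{\sigma\tau})=\sigma\,\chi(c\,d\,a) \, ,
  \end{equation}
  where the second equation only applies if there are two lines.

  We form $T'$ from $T$ as follows.  Each triple $\{e,e',p\}$ of non-zero sign is replaced by the four
  triples $\{e,e',p_{\sigma\tau}\}$.  Each triple $\{e,e',p\}$ on the first line is replaced by
  $\{a,b,e\}$ and $\{a,b,e'\}$, as far as these are triples, and likewise for the second line.  The
  triples in~\eqref{eq:four} are added.

  Suppose that vectors in $K^3$ satisfy~\eqref{eq:cone} for $\chi'$ and $T'$.  We denote them by their
  labels.  The linear form $\alpha(v)=\chi(abc)[a\,b\,v]$ satisfies
  $\alpha(p_{\sigma\tau})\in\tau\Omega$.  So it vanishes on
  \[
    q_\sigma \ = \ \alpha(p_{\sigma+})\,p_{\sigma-}-\alpha(p_{\sigma-})\,p_{\sigma+} \, ,
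  \]
  which is a combination with coefficients in $\Omega$.  If there is one line, let $p=q_+$.  If there
  are two, then $\gamma(v)=\chi(cda)[c\,d\,v]$ satisfies $\gamma(q_\sigma)\in\sigma\Omega$, and we let
  $p=\gamma(q_+)q_--\gamma(q_-)q_+$.  In both cases $p$ is a combination of some of the
  $p_{\sigma\tau}$ with coefficients in $\Omega$.  This gives~\eqref{eq:cone} for the triples of $T$
  which contain $p$ and have non-zero sign.  Those of sign zero lie in the kernel of $\alpha$ or of
  $\gamma$, and so their brackets vanish.  As $T$ refutes $\chi$, we conclude that $T'$ refutes
  $\chi'$.

  To count, give a triple of non-zero sign with $j$ old elements the weight $4^j$.  The replacements do
  not increase the total weight, and~\eqref{eq:four} adds at most $8\cdot16$ per element.  At the end
  no triple has sign zero.
\end{proof}

\begin{theorem}\label{thm:double}
  Let $m\ge2$ and $n\ge20m+156$.  There is a uniform oriented matroid of rank $3$ on $n$ elements
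  which has a positive final polynomial, but none of degree at most $2^{2^m}/6$.
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{prop:uniform} to the configuration of Proposition~\ref{prop:almost}, and add
  vectors of the form~\eqref{eq:lex} until there are $n$.  Lemma~\ref{lem:cone} provides a positive
  final polynomial.  By Lemma~\ref{lem:angle} each one has degree greater than $\pi h/16>h/6$.
\end{proof}

Let $\Sigma$ be an oriented simplicial $(d{-}1)$-sphere with $n$ vertices.  In any convex realization,
written in homogeneous coordinates, the \emph{facet brackets} $[F\,e]$ all have the same sign.  Here
$F$ is a positively oriented facet and $e\notin F$.  A positive final polynomial for $\Sigma$ is a
non-zero polynomial in the facet brackets with non-negative coefficients which lies in $I_{d+1,n}$;
see~\cite{Pfeifle,GMW}.

\begin{corollary}\label{cor:spheres}
  For all large $n$ there is a simplicial $(n{-}5)$-sphere with $n$ vertices which has a positive final
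  polynomial, but only of degree $2^{2^{\Omega(n)}}$.
\end{corollary}

\begin{proof}
  Start with the uniform $(8/h)$-real configuration from Propositions~\ref{prop:almost}
  and~\ref{prop:uniform} and its refuting set $T$.  Both have size $O(m)$, and we may assume that $T$
  contains two disjoint triples.  For each $\{a,b,c\}\in T$ add $-v_a-\eta v_b-\eta^2v_c$, which forms
  a positive circuit with $a,b,c$.  For a suitable $m=\Omega(n)$ we can add further
  vectors~\eqref{eq:lex} to get exactly $n$.  Call the chirotope $\chi$.

  Since $\chi$ is uniform and has a positive circuit, its dual $\chi^*$ is acyclic and uniform of rank
  $n-3$.  The faces of $\chi^*$ thus form a simplicial $(n{-}5)$-sphere $\Sigma$, whose facets are the
  complements of the positive circuits of $\chi$; see~\cite[\S9.1]{OM}.  Two of these circuits are
  disjoint, so every element is a vertex.  The sign $\chi^*(F\,e)$ does not depend on $e$, and it
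  defines an orientation of $\Sigma$.

  Passing to complements identifies $I_{3,n}$ with $I_{n-3,n}$, and it identifies the signed brackets of
  $\chi$ with those of $\chi^*$.  The facet brackets correspond to the triples which lie in a positive
  circuit, and these include $T$.  Now Lemmas~\ref{lem:cone} and~\ref{lem:angle} give the claim.
\end{proof}

\section{An Upper Bound for Positive Final Polynomials}

Einsiedler and Tuncel~\cite{ET} proved that an ideal contains a positive polynomial if and only if none
of its initial ideals has a positive zero.  We make this effective for the Pl\"ucker ideal.  The last
step of the argument is a Bernstein expansion in the spirit of Powers and Reznick~\cite{PR}.

Fix a uniform chirotope of rank $3$ which has a positive final polynomial, and write
$x=(x_1,\dots,x_\nu)$ for its signed brackets.  Let $e=\delta^2$, and let
$L\le(e+1)^\nu=2^{O(n^4)}$ be the number of monomials of degree $e$.  Let $G$ be the set of circuits of
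$I_e$, scaled to have coprime integer coefficients.  The space $I_e$ is spanned by polynomials with at
most four terms and coefficients $\pm1$.  By Cramer's rule the coefficients occurring in $G$ have
absolute value at most $4^L$.  For $g\in G$ let $\bar g$ be the sum of the monomials in the support of
$g$.

\begin{lemma}\label{lem:eps}
  There is an $\varepsilon$ with $2^{-2^{O(n^4)}}\le\varepsilon\le1$ such that for each
  $x\in\RR_{>0}^\nu$ some $g\in G$ satisfies $|g(x)|\ge\varepsilon\,\bar g(x)$.
\end{lemma}

\begin{proof}
  Let $E$ be the set of those $\eta>0$ for which some $x>0$ satisfies $|g(x)|\le\eta\,\bar g(x)$ for all
  $g\in G$.  Suppose that $\inf E=0$.  By Tarski's transfer principle there is a positive vector of real
  Puiseux series which satisfies these inequalities for $\eta=t$.  Let $w$ be its vector of orders and
  $q>0$ its vector of leading coefficients.  Then $q$ is a zero of $\ini_w g$ for all $g\in G$, and hence
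  of $(\ini_w I)_e$.

  The initial form of a positive final polynomial does not vanish at $q$.  So $q$ is not in the
  projective zero set $Y$ of $\ini_w I$.  As a flat limit of an irreducible variety, $Y$ is
  equidimensional of degree at most $\delta$.  Hence some form of degree $\delta$ vanishes on $Y$ but not
  at $q$.  By Lemma~\ref{lem:norm} its $\delta$-th power lies in $(\ini_w I)_e$, a contradiction.

  Thus $\inf E>0$.  Eliminating one block of $\nu$ quantifiers from a formula with one free variable,
  degrees at most $D$ and coefficients of bit size $b$ yields polynomials with coefficients of bit size
  $bD^{O(\nu)}$ \cite[Thm.~14.16]{BPR}.  Here $D=e+1$ and $b=O(L)$.  So $\inf E$ is a positive root of a
  non-zero integer polynomial with coefficients of bit size $2^{O(n^4)}$, and the bound follows.
\end{proof}

\begin{theorem}\label{thm:posupper}
  If a uniform oriented matroid of rank $3$ on $n$ elements has a positive final polynomial, then it has
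  one of degree $2^{2^{O(n^4)}}$.
\end{theorem}

\begin{proof}
  Let $\mathcal A\subset\ZZ^\nu$ be the set of non-zero differences of exponent vectors of degree $e$.
  We introduce a variable $u_a$ for each $a\in\mathcal A$, along with the substitution
  \begin{equation}\label{eq:subst}
    u_a \ = \ x^a/(1+x^a) \, .
  \end{equation}
  For $g=\sum g_\gamma x^\gamma\in G$ and $\beta$ in its support, define the polynomial
  \[
    F_{g,\beta} \ = \
    \Bigl(g_\beta+\sum_{\gamma\ne\beta}g_\gamma\frac{u_{\gamma-\beta}}{1-u_{\gamma-\beta}}\Bigr)
    \prod_{\gamma\ne\beta}(1-u_{\gamma-\beta}) \, ,
  \]
  where $\gamma$ ranges over the support of $g$.  Under~\eqref{eq:subst} the first factor becomes
  $x^{-\beta}g$.  For each primitive non-zero $c\in\NN^{\mathcal A}$ of minimal support with
  $\sum c_aa=0$, let
  \[
    H_c \ = \ \prod_a u_a^{c_a}-\prod_a(1-u_a)^{c_a} \, .
  \]
  This vanishes under~\eqref{eq:subst}.  Cramer's rule gives $\sum c_a\le r:=(\nu+1)(2e)^\nu$.  Let $Q$
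  be the sum of the squares of all $F_{g,\beta}$ and all $H_c$, and put
  $\kappa=\varepsilon\,8^{-L}/(4L^2)$.

  We claim that $Q\ge\kappa^{2r}$ on the cube $[0,1]^{\mathcal A}$.  Let $u$ be a point of the cube.  We
  may assume that $|H_c(u)|<\kappa^r$ for all $c$.  Consider the linear inequalities
  \[
    \langle a,y\rangle \ \ge \ \log\frac{u_a-\kappa}{1-u_a+\kappa}
    \qquad\text{for all $a$ with } u_a>\kappa \, .
  \]
  If they had no solution $y\in\RR^\nu$, the Farkas lemma would give one of the vectors $c$ with
  \[
    \prod u_a^{c_a} \ \ge \ \prod(u_a-\kappa)^{c_a} \ > \ \prod(1-u_a+\kappa)^{c_a}
    \ \ge \ \prod(1-u_a)^{c_a}+\kappa^r \, ,
  \]
  which we excluded.  So let $y$ be a solution, let $x_i=\exp y_i$, and let $u'$ be the image of $x$
  under~\eqref{eq:subst}.  Then $u'_a\ge u_a-\kappa$ for all $a$.  We have $u'_a+u'_{-a}=1$, and
  $u_a+u_{-a}-1$ is one of the $H_c$.  It follows that $|u'_a-u_a|\le2\kappa$ for all $a$.

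  Choose $g$ for $x$ as in Lemma~\ref{lem:eps}, and let $x^\beta$ be its largest monomial at $x$.  Then
  $1-u'_{\gamma-\beta}\ge1/2$ for all other $\gamma$ in the support, and so
  $|F_{g,\beta}(u')|\ge\varepsilon2^{-L}$.  The polynomial $F_{g,\beta}$ is a sum of at most $L$
  products, each of a coefficient of $g$ and at most $L$ factors $u_a$ or $1-u_a$.  Hence
  \[
    |F_{g,\beta}(u)| \ \ge \ \varepsilon2^{-L}-2\kappa L^24^L \ = \ \varepsilon2^{-L-1} \ \ge \ \kappa^r \, ,
  \]
  which proves the claim.

  Now let $J\ge\deg Q$, and expand $Q$ in the Bernstein basis
  $\prod_a\binom{J}{j_a}u_a^{j_a}(1-u_a)^{J-j_a}$, where $0\le j_a\le J$.  The coefficient with index $j$
  arises from $Q$ by replacing each power $u_a^i$ by $\binom{j_a}{i}/\binom Ji$.  Comparing sampling with
  and without replacement shows that this number differs from $(j_a/J)^i$ by at most $i^2/J$.  So the
  coefficient differs from $Q(j/J)$ by at most $\|Q\|_1(\deg Q)^2/J$, where $\|Q\|_1$ is the sum of the
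  absolute values of the coefficients.  The numbers $\|Q\|_1$, $\deg Q$ and $\kappa^{-2r}$ are all at
  most $2^{2^{O(n^4)}}$.  Therefore all Bernstein coefficients are positive for some $J$ of that size.

  Finally, apply~\eqref{eq:subst} to $Q$ and multiply by
  $\prod_a(1+x^a)^J\cdot(x_1\cdots x_\nu)^{J|\mathcal A|e}$.  By the Bernstein expansion the result is a
  non-zero polynomial of degree $\nu J|\mathcal A|e$ with non-negative coefficients.  By the definition
  of $Q$ it is a combination of elements of $G$ with Laurent polynomials as coefficients.  Since $I$ is
  prime and contains no variable, it lies in $I$.
\end{proof}

\section{Questions}

The oriented matroids of Theorem~\ref{thm:exp} are not uniform, and Theorem~\ref{thm:double} says
nothing about certificates which use squares.  So the following case remains open.

\begin{question}
  Are there uniform oriented matroids all of whose final polynomials~\eqref{eq:final} have exponential
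  degree?
\end{question}

For positive final polynomials our bounds differ in the top exponent.

\begin{question}
  Can $n^4$ be replaced by $n$ in Theorem~\ref{thm:posupper}?
\end{question}

The dimension of the spheres in Corollary~\ref{cor:spheres} grows with the number of vertices.

\begin{question}
  Does the doubly exponential lower bound hold for simplicial spheres of some fixed dimension?
\end{question}

\end{document}
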